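\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\title{The parallel complexity of the word problem in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Cai proved that the word problem of a hyperbolic group belongs to $\NC^2$, and Lohrey improved this to $\LogCFL$, which gives parallel time $\cO(\log n)$. We determine the parallel time exactly. For every infinite hyperbolic group, the optimal depth of polynomial size circuits of unbounded fan-in for the word problem is $\Theta(\log n/\log\log n)$. The same upper bound holds for geodesic lengths, shortlex normal forms and the conjugacy problem. Knapsack instances of length $n$ with $k$ powers can be solved in depth $\cO(\log k+\log n/\log\log n)$. The proof uses neither linear representations nor finite quotients. It rests on a geometric argument showing that a product of $(\log n)^{1/10}$ long geodesics can be reduced with only $o(\log n)$ bits of advice.
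\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic groups of Gromov \cite{Gro87} are the groups whose word problem is solved by Dehn's algorithm. In this algorithm each cancellation may trigger the next one, and it is natural to ask how far the work can be done in parallel. We measure parallel time by the depth of polynomial size Boolean circuits of unbounded fan-in. Up to uniformity conventions, this is the time taken by a CRCW PRAM with polynomially many processors \cite{SV84}. For a fixed hyperbolic group $G$, the following is known.
\begin{itemize}
\item The word problem and the conjugacy problem can be solved in linear sequential time \cite{EH06,Hol00}.
\item The word problem belongs to $\NC^2$ \cite{Cai92} and even to $\LogCFL$ \cite{Loh05}. It is $\NC^1$-hard if $G$ contains a free group of rank two \cite{Rob93}.
\item Knapsack can be solved in polynomial time \cite{MNU15}. It belongs to $\LogCFL$, and it is $\LogCFL$-complete if $G$ contains a free group of rank two \cite{Loh18}.
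\item If $G$ is linear, then arithmetic in finite quotients solves the word problem in logarithmic space \cite{LZ77,Sim79}. However, hyperbolic groups need not be linear \cite{Kap05}, or even residually finite \cite{OAI26}.
\end{itemize}
So the bound $\LogCFL$ is final for knapsack, but it has also remained the best published bound for the word problem. It yields depth $\cO(\log n)$, which corresponds to multiplying geodesics two at a time.

Our main result, Theorem~\ref{thm-main}, states that depth $\cO(\log n/\log\log n)$ suffices for the word problem of every hyperbolic group, and that this is optimal whenever the group is infinite. Such an upper bound is known for all of $\NC^1$ \cite{CSV84}, but not for all of logarithmic space. Unless it holds there too, no hyperbolic group has a word problem that is hard for logarithmic space, let alone for $\LogCFL$, under constant depth reductions. For bounded fan-in we get depth $\cO(\log^2 n/\log\log n)$, which improves Cai's bound. In Section~\ref{sec-more} we treat normal forms and conjugacy. We also show that for knapsack the logarithmic depth is due only to the number of powers, and not to the lengths of the words.

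The proof multiplies $k\approx(\log n)^{1/10}$ geodesics at once, in constant depth. A polynomial size circuit can try all values of $\cO(\log n)$ bits. This does not suffice to guess the positions where the cancellations end, since each of them takes $\log n$ bits. Nor can we compute these positions one after the other. Our main tool is Lemma~\ref{lemma-key}. We count how many known geodesics run along a given segment. Where two geodesics part, at least one of them loses the majority of these companions. So the parting point is one of few points that can be recognized from \emph{one} of the two geodesics, and until the other geodesic also loses the majority, it can be reconstructed from the first. It follows that all relevant positions are integer combinations of numbers obtained by short sequences of \emph{unary} operations. Such sequences can be tabulated in advance.

Several ingredients have earlier sources. The majority argument is a coarse version of the heavy path decomposition of a tree \cite{ST83}. Attaching short words to the ends of geodesics is used for compressed words in \cite{HLS19}, and a pigeonhole choice of a stable parameter underlies the canonical representatives of Rips and Sela \cite{RS95}. Saving a factor $\log\log n$ by evaluating a tree of large arity goes back to \cite{CSV84}.

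\section{General notations}

Logarithms are to base $2$. A \emph{circuit} is a member of a logspace uniform family of polynomial size Boolean circuits with negations and with AND- and OR-gates of unbounded fan-in; see \cite{Vol99}. The following tasks can be done in constant depth.
\begin{enumerate}[(C1)]
\item Look up an entry in a table of polynomial size. Among polynomially many candidates, find the first one with a given property, or the first one with the least or greatest value.
\item Compute a linear combination of at most $\log n$ integers, where the integers and the coefficients have $\cO(\log n)$ bits \cite{Vol99}.
\item Given polynomially many bits, of which $\mu$ are ones, compute a number $\tilde\mu$ with $\mu/1.01\le\tilde\mu\le1.01\mu$. This is a theorem of Ajtai \cite{Ajt93}. We take $\tilde\mu$ from a fixed set $\Theta$ of $\cO(\log n)$ numbers, consisting of $0$ and powers of $1.001$.
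\end{enumerate}

\section{Hyperbolic groups}

Fix a hyperbolic group $G$ and a finite symmetric generating set. All implied constants depend only on these. We write $|g|$ for the geodesic length of $g\in G$, and we put
\[
d(x,y)=|x^{-1}y|,\qquad (y\cdot z)_x=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big).
\]
Points at distance at most $e$ are \emph{$e$-close}. A geodesic is a sequence of group elements $\gamma(0),\ldots,\gamma(\ell)$ with $d(\gamma(i),\gamma(j))=|i-j|$. Its \emph{label} is $\gamma(0)^{-1}\gamma(\ell)$.

There is an integer $\delta\ge1$ such that all geodesics $\gamma$ from $x$ to $y$ and $\gamma'$ from $x$ to $z$ satisfy
\begin{equation}\label{eq-thin}
d(\gamma(i),\gamma'(i))\le\delta\quad\text{for } i\le(y\cdot z)_x .
\end{equation}
In the other direction, the triangle inequality gives
\begin{equation}\label{eq-apart}
d(\gamma(i),\gamma'(i))\ge2\big(i-(y\cdot z)_x\big).
\end{equation}
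We use three standard consequences of \eqref{eq-thin}; see \cite[Chapter III.H]{BH99}.
\begin{itemize}
\item Every point on a side of a geodesic $m$-gon is $(m-2)\delta$-close to another side.
\item If a geodesic and a path of length at most $n$ have the same endpoints, then every point of the geodesic is $\delta\lceil\log n\rceil$-close to the path.
\item $(x\cdot z)_o\ge\min\{(x\cdot y)_o,(y\cdot z)_o\}-\cO(1)$ for all $o,x,y,z\in G$.
\end{itemize}
We call $h$ a \emph{prefix} of $g\in G$ if $|h|+|h^{-1}g|=|g|$. By \eqref{eq-thin}, two prefixes of $g$ of equal length are $\delta$-close.

Let $E$ be a positive integer, to be chosen later, and put
\[
D=3E+2\delta,\qquad r=4D+12\delta .
\]
Let $\gamma,\gamma'$ be geodesics whose initial points are $E$-close. Their \emph{overlap} is the largest $\ell$ such that $\gamma(i)$ and $\gamma'(i)$ are defined and $D$-close for all $0\le i\le\ell$.

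\begin{lemma}\label{lemma-overlap}
If $\ell$ is the overlap of $\gamma$ and $\gamma'$, then $d(\gamma(j),\gamma'(j))\ge j-\ell$ whenever both points are defined.
\end{lemma}

\begin{proof}
Let $e=d(\gamma(j),\gamma'(j))$ and $0\le i\le j-e$. We show that $\gamma(i)$ and $\gamma'(i)$ are $D$-close. This is clear for $i\le E$, so let $i>E$. A geodesic $\sigma$ from $\gamma(0)$ to $\gamma'(j)$ has length $j-v$ with $|v|\le E$. By \eqref{eq-thin} at the corner $\gamma(0)$, the point $\sigma(i)$ is $\delta$-close to $\gamma(i)$. By \eqref{eq-thin} at the corner $\gamma'(j)$, it is $\delta$-close to $\gamma'(i+v)$.
\end{proof}

For a finite set $R\subseteq G$ and $p,q\in G$ let
\[
U(p,q)=\{(y,z)\in G^2\mid y^{-1}z\in R,\ d(y,p)+d(p,q)+d(q,z)\le d(y,z)+r\}.
\]
Informally, these are the geodesics with a label in $R$ that pass first by $p$ and then by $q$.

\begin{lemma}\label{lemma-U}
Let $\eta$ be a geodesic of length $\ell$ from $p$ to $q$.
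\begin{enumerate}[(a)]
\item $U(p,q)\subseteq U(\eta(i),\eta(j))$ for $0\le i\le j\le\ell$.
\item If $(y,z)\in U(p,q)$, then $p$ and $q$ are $r$-close to every geodesic from $y$ to $z$.
\item If $r\le i\le j\le\ell-r$ and $p',q'$ are $(D+\delta)$-close to $\eta(i),\eta(j)$, respectively, then $U(p,q)\subseteq U(p',q')$.
\item If $U(p,q)\cap U(p',q')\ne\emptyset$, $d(p,p')\le D$ and $d(p',q')=\ell$, then $d(q,q')\le6r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is the triangle inequality. Let $(y,z)\in U(p,q)$ and let $\zeta$ be a geodesic from $y$ to $z$. The products $(y\cdot z)_p$, $(y\cdot z)_q$ and $(y\cdot q)_p$ are at most $r/2$. By \eqref{eq-thin}, $p$ and $q$ are $(r/2+\delta+1)$-close to $\zeta$, which gives (b).

For (c), put $v=d(y,q)-\ell$. Applying \eqref{eq-thin} to the triangles $y,p,q$ and $y,q,z$ shows that $\eta(i)$ and $\eta(j)$ are $2\delta$-close to $\zeta(i+v)$ and $\zeta(j+v)$. Hence
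\[
d(y,p')+d(p',q')+d(q',z)\le d(y,z)+4(D+3\delta)=d(y,z)+r.
\]

For (d), take $(y,z)$ in the intersection. We have $0\le d(y,p)+\ell-d(y,q)\le r$, and likewise for $p',q'$. So $d(y,q)$ and $d(y,q')$ differ by at most $r+D\le 2r$. By (b), $q$ and $q'$ are $r$-close to points of $\zeta$, and these two points are $4r$-close.
\end{proof}

\section{Tables and operations}\label{sec-tables}

Fix an input word $w$ of length $n$, where $n$ is sufficiently large. Let $p_i\in G$ be the value of the first $i$ letters of $w$. We choose
\[
A=\lceil(\log n)^{1/10}\rceil,\quad k=16(A+2),\quad E=5\delta k,\quad L=k^3,\quad \rho=2\delta\lceil\log n\rceil .
\]
Thus $r=\cO(k)$ is much smaller than $\rho$. For $t\ge0$ define
\begin{align*}
R_t&=\{c\,p_i^{-1}p_j\,c'\mid |i-j|\le A^t,\ |c|,|c'|\le\rho\},\\
S_t&=\{c\,p_i^{-1}p_j\,c'\mid |i-j|\le A^t,\ |c|,|c'|\le2\rho\}.
\end{align*}
Both sets are closed under inversion and contain all elements of length at most $2\rho$. A \emph{name} of an element consists of $i$, $j$ and words for $c,c'$. There are polynomially many names. We fix an order on them, which allows us to speak of the first element with a given property.

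The \emph{table} $T_t$ lists $|g_1\cdots g_{16}|$ for all $16$-tuples of names of elements of $S_t$. In particular, it tells us which names denote the same element. Our aim is to compute $T_{t+1}$ from the earlier tables.

\subsection{Counting geodesics}

Let $U_t(p,q)$ be the set $U(p,q)$ for $R=R_t$, and let $\mu_t(g)=|U_t(1,g)|$. Then $|U_t(p,q)|=\mu_t(p^{-1}q)$.

\begin{lemma}\label{lemma-count}
We have $\mu_u(g)\le|S_u|^2$, and $\mu_u(g)>0$ implies $g\in S_u$. For $u\le v$ and $g\in S_v$, an approximation $\tilde\mu_u(g)$ as in \textup{(C3)} can be computed from $T_v$ in constant depth.
\end{lemma}

\begin{proof}
A geodesic with a label in $R_u$ has a translate whose endpoints are $\rho$-close to points $p_i,p_j$ with $|i-j|\le A^u$. Every point of this translate is $(\rho+2\delta)$-close to one of $p_i,\ldots,p_j$. Hence, if $x$ and $x'$ are $r$-close to a geodesic with a label in $R_u$, then $x^{-1}x'\in S_u$. By Lemma~\ref{lemma-U}(b), $(y,z)\in U_u(1,g)$ therefore implies $g,y\in S_u$. So $\mu_u(g)$ is the number of pairs $(y,x)\in S_u\times R_u$ with
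\[
|y|+|g|+|g^{-1}yx|\le|x|+r.
\]
We test this condition with $T_v$, using only the first name of each element, and apply (C3).
\end{proof}

\subsection{Unary operations}

Let $u\le v$ and $g\in S_v$. An integer is \emph{simple} if it has the form $i2^j$ with $|i|\le(\log n)^4$ and $1\le2^j\le n$. Let $g\langle\alpha\rangle$ be the first element of $S_v$ that is a prefix of $g$ of length $\alpha$, and put $g[\alpha,\beta]=g\langle\alpha\rangle^{-1}g\langle\beta\rangle$.

For $\theta\in\Theta$, the \emph{$\theta$-mark} of $g$ is the least length of a prefix $h\in S_v$ of $g$ with $\tilde\mu_u(h)<0.8\,\theta$. If there is no such prefix, the $\theta$-mark is $|g|$. The \emph{$(v,u)$-operations} are the following partial maps from $S_v$ to $S_v$.
\begin{description}
\item[Inversion] $g\mapsto g^{-1}$.
\item[Cut] $g\mapsto c\,g[\alpha,\beta]\,c'$. Here $c,c'$ are fixed elements of length at most $6r$. Each of $\alpha,\beta$ is obtained by adding a fixed simple number to $0$, to $|g|$, or to the $\theta$-mark of $g$ for a fixed $\theta$.
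\item[Extension] For a fixed simple number $s>0$, consider the elements of $S_v$ of length $|g|+s$ that have $g$ as a prefix. Map $g$ to the first of them that maximizes $\tilde\mu_u$.
\end{description}
There are $2^{\cO(k)}$ such operations. All of them can be tabulated from $T_v$ in constant depth.

Cuts produce exact results in the following sense. Let $g$ be the label of a geodesic $\eta$ such that all $\eta(0)^{-1}\eta(i)$ lie in $S_v$. Let $\alpha,\beta$ be of the above form, and let $x,y$ be $D$-close to $\eta(\alpha),\eta(\beta)$. If $x^{-1}y\in S_v$, then some cut maps $g$ to $x^{-1}y$. This holds because prefixes of equal length are $\delta$-close.

\section{Products of many geodesics}\label{sec-product}

Fix $t\ge0$ and put $t'=\max\{t-L,0\}$. We call the $(t,t)$- and $(t,t')$-operations \emph{fresh}, and the $(t',t')$-operations \emph{old}. The circuit will be able to afford a bounded number of fresh operations in a row, followed by up to $L$ old ones.

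Every entry of $T_{t+1}$ has the form $|x_1\cdots x_k|$, where each factor either has length at most $2\rho$ or is given as $p_i^{-1}p_j$ with $|i-j|\le A^t$. We fix such a product for this section. Let $q_j=x_1\cdots x_j$, and fix a geodesic $\gamma_j$ from $q_{j-1}$ to $q_j$. We call these geodesics the \emph{sides}. A \emph{position} on $\gamma_j$ is an integer in $[0,|x_j|]$. An interval $[\alpha,\beta]$ of positions has the label $\gamma_j(\alpha)^{-1}\gamma_j(\beta)$, which belongs to $R_t$.

\subsection{Anchors and windows}

The two end positions of a side are \emph{anchors}. If the side is given as $p_i^{-1}p_j$, it has further anchors. Choose a monotone sequence $i=i_0,i_1,\ldots,i_M=j$ with $M\le A^L$ whose steps have size at most $A^{t'}$. Then the positions $\tau_l=\lfloor(p_{i_l}\cdot p_j)_{p_i}\rfloor$ are anchors. All anchors can be read off from $T_t$. An interval is \emph{old} if it contains no anchor.

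\begin{lemma}\label{lemma-old}
The label of an old interval $[\alpha,\beta]$ belongs to $R_{t'}$.
\end{lemma}

\begin{proof}
We may assume that $\beta-\alpha>2\rho$. Translate the side $\gamma$ so that it runs from $o=p_i$ to $p_j$. There is an $l$ with $\tau_l<\alpha$ and $\tau_{l+1}>\beta$. Put $x=p_{i_l}$ and $y=p_{i_{l+1}}$. From
\[
\alpha>(x\cdot p_j)_o\ge\min\{(x\cdot y)_o,\beta\}-\cO(1)
\]
we get $(x\cdot y)_o\le\alpha+\cO(1)$. By \eqref{eq-thin}, $\gamma(\alpha)$ and $\gamma(\beta)$ are $\delta$-close to the points at distance $\alpha$ and $\beta$ from $o$ on a geodesic from $o$ to $y$. These are $\cO(1)$-close to a geodesic from $x$ to $y$. Hence $\gamma(\alpha)$ and $\gamma(\beta)$ are $\rho$-close to the path $p_{i_l},\ldots,p_{i_{l+1}}$.
\end{proof}

An interval $[\alpha,\beta]$ of $\gamma_j$ is \emph{primary} if each endpoint is the sum of an anchor and a simple number. In this case we also call the elements $c\,x_j[\alpha,\beta]\,c'\in S_t$ with $|c|,|c'|\le\delta$ primary. The label of the interval is one of them. An element is \emph{$m$-reachable} if it results from a primary element by at most seven fresh operations followed by at most $m$ old operations.

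The \emph{basic numbers} are the anchors, the simple numbers, and the lengths of the $L$-reachable elements. A \emph{program} is a finite sequence of integers, each of which is basic or is the sum or difference of two earlier entries.

Let $z$ be a position and let $s\ge1$ be a power of two. An \emph{$s$-window at $z$} is an interval that contains all positions in $[z-s,z+s]$ and is contained in $[z-2s,z+2s]$. We call $z$ \emph{$(\Pi,m)$-known} if $z$ occurs in the program $\Pi$ and for every $s$ there is an $s$-window at $z$ such that
\begin{itemize}
\item the window is old or primary,
\item its label is $m$-reachable, and
\item its endpoints occur in a program that extends $\Pi$ by at most $m$ entries.
\end{itemize}
The property is preserved when $\Pi$ is extended or $m$ is increased. By a window at a known position we always mean a window of this kind.

Suppose that $[z-2s,z+2s]$ contains an anchor $\tau$. Then there is a primary $s$-window at $z$ whose endpoints are ends of the side or differ from $\tau$ by one of $0,\pm s,\ldots,\pm4s$. It satisfies the three conditions with $m=6$. Otherwise every $s$-window at $z$ is old. Therefore the anchors in $\Pi$ are $(\Pi,6)$-known, and in order to show that a position is known \emph{we only have to construct old windows}.

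We construct each new window from one earlier window, its \emph{source}, by at most seven operations. If the source is old, we use old operations. Otherwise the source is primary, and we use fresh operations. In both cases the new label is $(m+7)$-reachable if the label of the source is $m$-reachable.

The simplest construction is \emph{trimming}. Suppose that the source has length at most $s(\log n)^4$ and contains all positions in $[z-s,z+s]$. Then one cut yields an $s$-window at $z$. Each of its endpoints is an end of the source or differs from the left end by a simple multiple of $s$.

We say that a position can be \emph{learned} from some $(\Pi,m)$-known positions if it is $(\Pi',m')$-known, where $m'=m+\cO(1)$ and $\Pi'$ extends $\Pi$ by $\cO(m)$ entries. We assume $m'\le L$ in the next three lemmas. This will hold since we apply them only $\cO(k^2)$ times.

\begin{lemma}\label{lemma-shift}
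If $z$ is known, then any position $z_1$ on the same side with $|z-z_1|\le(\log n)^3$ can be learned.
\end{lemma}

\begin{proof}
The difference $z_1-z$ is simple. To get an $s$-window at $z_1$, trim an $s'$-window at $z$, where $s'$ is the least power of two with $s'\ge s+(\log n)^3$.
\end{proof}

\subsection{Following an overlap}

Consider known positions $z,z'$ on sides $\gamma,\gamma'$ such that $\gamma(z)$ and $\gamma'(z')$ are $E$-close, and choose a direction on each side. We reparametrize the sides so that $z=z'=0$ and the chosen directions are positive. Passing between the two parametrizations costs one inversion at each end of a sequence of operations, and a bounded number of additions and subtractions in a program. Let $\ell$ be the overlap of the two geodesics that start at position $0$ and follow $\gamma$ and $\gamma'$ to their ends.

\begin{lemma}\label{lemma-key}
The position $\ell$ can be learned on both $\gamma$ and $\gamma'$.
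\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-shift} we may assume that $\ell>(\log n)^3$. The letter $\eta$ stands for either of $\gamma,\gamma'$. Let $W_\eta$ be an $s_0$-window at $0$ on $\eta$, where $2\ell\le s_0<4\ell$. Put $u=t'$ if at least one of the two windows is old, and $u=t$ otherwise. In either case, at least one of their labels belongs to $R_u$. We apply $(t',t')$-operations to an old window and $(t,u)$-operations to a window that is not old. So all marks and extensions refer to $\tilde\mu_u$. We abbreviate $U_u(\eta(i),\eta(j))$ by $U_\eta(i,j)$.

\medskip\noindent
\emph{Step 1: a stable count.}
Choose $\Lambda=\cO(\log n)$ with $1.1^{\Lambda-1}>|S_u|^2$, and a power of two $\Delta$ with $\ell/(16\Lambda)<\Delta\le\ell/(8\Lambda)$. Then $\Delta\ge r$. If the label of $W_\eta$ lies in $R_u$, then the pair of its endpoints belongs to $U_\eta(0,\ell)$. By Lemma~\ref{lemma-U}(c), all the sets
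\[
U_\gamma(4j\Delta,\ell-r)\qquad(1\le j\le\Lambda)
\]
are therefore nonempty. Their sizes are at most $|S_u|^2$. Hence there is an $f=4j\Delta$ with $1\le j<\Lambda$ such that
\[
N=|U_\gamma(f,\ell-r)|\quad\text{and}\quad\Omega=U_\gamma(f+4\Delta,\ell-r)
\]
satisfy $|\Omega|\le1.1N$. Note that $f+4\Delta\le\ell/2$. Another application of Lemma~\ref{lemma-U}(c) gives
\begin{equation}\label{eq-Omega}
U_\eta(b,\ell)\subseteq\Omega\qquad\text{for }0\le b\le f+3\Delta .
\end{equation}

\medskip\noindent
\emph{Step 2: one of the two sides has a mark near $\ell$.}
Let $a_\eta\in(f+\Delta,f+2\Delta]$ be congruent modulo $\Delta$ to the left end of $W_\eta$. The difference of these two positions is simple, since $W_\eta$ has length at most $16\ell$. So one cut yields the label $g_\eta$ of the part of $W_\eta$ that starts at $a_\eta$. Choose $\theta\in\Theta$ with $N/1.01\le\theta\le1.01N$, and let $e_\eta$ be $a_\eta$ plus the $\theta$-mark of $g_\eta$. The $\theta$-mark is the length of the result of a further cut, and hence a basic number. We add the endpoints of $W_\eta$ and the positions $a_\eta,e_\eta$ to the program.

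Let $h$ be a prefix of $g_\eta$ with $i=a_\eta+|h|\le\ell-2r$. Then $\eta(a_\eta)h$ is $(D+\delta)$-close to $\gamma(i)$. Lemma~\ref{lemma-U}(c) gives $\mu_u(h)\ge N$, and so $\tilde\mu_u(h)\ge0.8\,\theta$. Hence
\begin{equation}\label{eq-lower}
e_\eta\ge\ell-2r .
\end{equation}
For $a_\eta\le i<e_\eta$, the definition of the mark gives $|U_\eta(a_\eta,i)|\ge0.8\,\theta/1.01>0.78N$. Together with Lemma~\ref{lemma-U}(a) and \eqref{eq-Omega}, this shows
\begin{equation}\label{eq-majority}
U_\eta(b,i)\subseteq\Omega\quad\text{and}\quad|U_\eta(b,i)|>0.78N
\end{equation}
whenever $f+2\Delta\le b\le f+3\Delta$ and $\ell\le i<e_\eta$.

Suppose that both $e_\gamma$ and $e_{\gamma'}$ exceed $i=\ell+7r$, and put $b=f+3\Delta$. By \eqref{eq-majority}, each of $U_\gamma(b,i)$ and $U_{\gamma'}(b,i)$ contains more than half of $\Omega$, so they intersect. Lemma~\ref{lemma-U}(d) gives $d(\gamma(i),\gamma'(i))\le6r$, which contradicts Lemma~\ref{lemma-overlap}. In view of \eqref{eq-lower}, one of $e_\gamma,e_{\gamma'}$ therefore differs from $\ell$ by at most $7r$. So we can add the position $\ell$ on both sides to the program.

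\medskip\noindent
\emph{Step 3: an $s$-window at $\ell$ on $\eta$.}
If $s>\ell/4$, we trim an $8s$-window at $0$. Now let $s\le\ell/4$. Then all positions of $\eta$ in $[\ell-2s,\ell+2s]$ lie in the part of $W_\eta$ that starts at $a_\eta$.

\smallskip\noindent
\emph{Case 1: $e_\eta\le\ell+7r+s$.}
Choose an $s$-window at $\ell$ whose endpoints are congruent to $e_\eta$ modulo $s$, except that its right end may be the right end of $W_\eta$. By \eqref{eq-lower} the required multiples of $s$ are simple. One cut of $g_\eta$ yields the label of this window.

\smallskip\noindent
\emph{Case 2: $e_\eta>\ell+7r+s$.}
Let $\xi$ be the other side, so that $|e_\xi-\ell|\le7r$. This time the source is $W_\xi$. Put $b=a_\xi+\Delta$. Since $\xi$ and $\eta$ are $D$-close at $b$ and at $\ell$, one cut of $g_\xi$ yields $g=\eta(b)^{-1}\eta(\ell)$. The element $g^+=\eta(b)^{-1}\eta(\ell+s)$ has $g$ as a prefix, and $\mu_u(g^+)>0.78N$ by \eqref{eq-majority}. By Lemmas~\ref{lemma-U}(a) and~\ref{lemma-count}, the labels of all subintervals of $[b,\ell+s]$ on $\eta$ lie in $S_u$. In particular, the extension of $g$ by $s$ is defined. Its value $h$ satisfies
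\[
\mu_u(h)\ge\mu_u(g^+)/1.01^2>0.76N .
\]
Since $g$ is a prefix of $h$, we have $U_u(\eta(b),\eta(b)h)\subseteq U_\eta(b,\ell)\subseteq\Omega$. So this set meets $U_\eta(b,\ell+s)$, and Lemma~\ref{lemma-U}(d) gives $d(h,g^+)\le6r$. Thus one cut turns $h$ into $g^+$, and another yields the label of the window $[\ell-s,\ell+s]$.

\smallskip
In each case we have used at most five operations, and at most two inversions for the change of direction.
\end{proof}

\begin{lemma}\label{lemma-transfer}
Suppose that $\ell$ is known on $\gamma'$, and that a position $i$ with $0\le i\le\ell$ is known on $\gamma$. Then $i$ can be learned on $\gamma'$.
\end{lemma}

\begin{proof}
If $2s\le i\le\ell-2s$, then an $s$-window at $i$ on $\gamma$ lies within $[0,\ell]$. One cut turns its label into the label of the same interval on $\gamma'$. Otherwise we trim a $4s$-window at $0$ or at $\ell$ on $\gamma'$.
\end{proof}

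\subsection{Certificates}

Let $\Pi$ be a program. A \emph{letter} is an expression $c\,x_j[\alpha,\beta]\,c'$, where $\alpha,\beta$ are entries of $\Pi$ and $|c|,|c'|\le r$. It is a product of four elements of $S_t$. A \emph{move} replaces two adjacent letters in a string by one or two letters with the same product in $G$. A \emph{certificate} consists of a program and a sequence of moves that starts with the string $(x_1,\ldots,x_k)$. Its \emph{value} is the sum of the geodesic lengths of the letters in the last string. Clearly, every certificate has value at least $|q_k|$.

\begin{proposition}\label{prop-certificate}
There is a certificate of value $|q_k|$ with at most $k^2$ moves and a program of length $\cO(k^4)$.
\end{proposition}

\begin{proof}
We start with a program that lists the end positions of all sides. These positions are known. Call a pair $x,y\in G$ \emph{$e$-good} if $x$ and $y$ are $e$-close to points at known positions of one side. If the pair is $E$-good, then $x^{-1}y$ is represented by a letter.

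For $j=1,\ldots,k$ we construct points $1=y_0,y_1,\ldots,y_b=q_j$ with $1\le b\le j$. They lie in this order on a geodesic, and consecutive points form $4\delta j$-good pairs. For $j=1$ we take $y_1=q_1$. Suppose that the points are given for some $j<k$. Let $\sigma$ be the geodesic through them, parametrized backwards from $q_j$, and write $y_l=\sigma(s_l)$. Put $\gamma=\gamma_{j+1}$ and $\kappa=\lfloor(1\cdot q_{j+1})_{q_j}\rfloor$. Then $\sigma(i)$ and $\gamma(i)$ are $\delta$-close for $i\le\kappa$.

\medskip\noindent
\emph{Claim.} Let $l\ge1$, and suppose that $s_l\le\kappa$ and that $s_l$ is known on $\gamma$. Let $\eta$ be the side that belongs to the good pair $y_l,y_{l-1}$, and put $s^*=\min\{s_{l-1},\kappa\}$. Then in a bounded number of steps we can learn $s^*$ on $\gamma$, as well as a position on $\eta$ whose point is $(4\delta j+2\delta)$-close to $\sigma(s^*)$.

\medskip
To prove the claim, parametrize $\eta$ so that the known positions near $y_l$ and $y_{l-1}$ are $0$ and $\lambda'\ge0$. Put $\lambda=s_{l-1}-s_l$, so that $|\lambda-\lambda'|\le2E$. For $i=\min\{\lambda,\lambda'\}$ the points $\eta(i)$ and $\sigma(s_l+i)$ are $3E$-close. Lemma~\ref{lemma-overlap} thus gives
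\begin{equation}\label{eq-close}
d(\eta(i),\sigma(s_l+i))=\cO(E)\qquad\text{for all }0\le i\le\min\{\lambda,\lambda'\}.
\end{equation}
The points $\eta(0)$ and $\gamma(s_l)$ are $E$-close. Let $\ell$ be the overlap of $\eta$ and $\gamma$ from these points on, and put $a=\min\{\ell,\lambda'\}$. By Lemmas~\ref{lemma-key} and~\ref{lemma-transfer} we can learn $a$ on $\eta$ and $s_l+a$ on $\gamma$.

We compare $a$ with $a^*=s^*-s_l$. For $i=\min\{a^*,\lambda'\}$, the points $\eta(i)$ and $\gamma(s_l+i)$ are $\cO(E)$-close by \eqref{eq-close}. Lemma~\ref{lemma-overlap} gives $a\ge a^*-\cO(E)$. For $i=\min\{a,\lambda\}$, the points $\sigma(s_l+i)$ and $\gamma(s_l+i)$ are $\cO(E)$-close by \eqref{eq-close}. Now \eqref{eq-apart} gives $s_l+i\le\kappa+\cO(E)$, and hence $a\le a^*+\cO(E)$. So $s^*$ can be learned by Lemma~\ref{lemma-shift}.

Finally, the quadrilateral $y_l,y_{l-1},\eta(\lambda'),\eta(0)$ shows that $\sigma(s^*)$ is $(4\delta j+2\delta)$-close to a point of $\eta$. The position of this point is $a+\cO(E)$, so it can also be learned by Lemma~\ref{lemma-shift}. This proves the claim.

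\medskip
We apply the claim for $l=b,b-1,\ldots$, starting from $s_b=0$, until we reach an $l$ with $s^*=\kappa$. Let $\Gamma$ be a geodesic from $1$ to $q_{j+1}$ and let $\kappa'=\lfloor(q_j\cdot q_{j+1})_1\rfloor$. Put
\[
y'_i=\Gamma(\min\{|y_i|,\kappa'\})\ \text{ for } i<l,\qquad y'_l=\Gamma(\kappa'),\qquad y'_{l+1}=q_{j+1}.
\]
Since $|q_j|-\kappa\in\{\kappa',\kappa'+1\}$, the point $y'_i$ is $(\delta+1)$-close to $y_i$ for $i<l$, and $y'_l$ is $(\delta+1)$-close to $\sigma(\kappa)$. Hence consecutive new points form $4\delta(j+1)$-good pairs. This completes the construction.

Consider the string of quotients of consecutive points in $y_0,\ldots,y_b,q_{j+1},\ldots,q_k$. Delete the points $y_b,\ldots,y_{l+1}$ one by one, and then replace $y_l,\ldots,y_1$ one by one with $y'_l,\ldots,y'_1$. Consecutive points always form $E$-good pairs, so these are at most $k$ moves. For $j=k$ we arrive at a string of value $|q_k|$.

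Altogether we have learned $\cO(k^2)$ positions. So the parameter $m$ stays below $\cO(k^2)\le L$, and the program has $\cO(k^4)$ entries.
\end{proof}

\section{Complexity of the word problem in hyperbolic groups}

\begin{theorem}\label{thm-main}
For every hyperbolic group $G$, the geodesic length of a word of length $n$ can be computed by circuits of depth $\cO(\log n/\log\log n)$. In particular, this depth suffices for the word problem. If $G$ is infinite, then polynomial size circuits for the word problem need depth $\Omega(\log n/\log\log n)$, even without uniformity.
\end{theorem}

\begin{proof}
The length $|p_n|$ is an entry of $T_h$ for $h=\lceil\log n/\log A\rceil=\cO(\log n/\log\log n)$. An entry of $T_0$ is the length of a word with $\cO(\log n)$ letters, of which at most $16$ come from the input. All possible values can be precomputed in logarithmic space, by exhaustive search and Dehn's algorithm. So $T_0$ has constant depth.

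As soon as a table $T_u$ is available, we start to compute a second table $T_u^*$. It lists the result of every sequence of at most $L$ many $(u,u)$-operations on every element of $S_u$. There are $2^{\cO(kL)}\le n$ such sequences. So $T^*_u$ has polynomial size, and it needs depth $\cO(L)$ on top of $T_u$.

We claim that $T_{t+1}$ can be computed in constant depth from $T_t$ and $T^*_{t'}$. Consider one entry $|x_1\cdots x_k|$. We describe a certificate for it symbolically, by saying how its numbers are obtained.
\begin{itemize}
\item An anchor is described by its side and its index, using $\cO(L\log A)$ bits.
\item A simple number or an operation takes $\cO(k)$ bits. Hence a basic number takes $\cO(k^4)$ bits, and a program as in Proposition~\ref{prop-certificate} takes $\cO(k^8)$ bits.
\item The at most $k^2+1$ strings have at most $k$ letters each, and a letter takes $\cO(k)$ bits.
\end{itemize}
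The total is $\cO(k^8)=\cO((\log n)^{4/5})$ bits. We can therefore provide a separate subcircuit for every description of this length.

Such a subcircuit first evaluates the basic numbers in parallel. Each needs a bounded number of searches and fresh operations with $T_t$, and one lookup in $T^*_{t'}$. Every entry of the program is a linear combination of the basic numbers. The coefficients are bounded by $2^{\cO(k^4)}$ and depend only on the description. So all entries are obtained at once by (C2). Then the subcircuit evaluates the letters and uses $T_t$ to check the first string and all moves in parallel. A move involves at most $16$ elements of $S_t$. If everything is defined and correct, the subcircuit outputs the value of the certificate. By Proposition~\ref{prop-certificate}, the least output is $|x_1\cdots x_k|$. This proves the claim.

For a sufficiently large constant $C$, it follows by induction that $T_t$ has depth at most $C(t+L)$. Indeed, $T_{t'}$ has depth at most $Ct$ if $t\ge L$, and constant depth otherwise. So $T^*_{t'}$ also has depth at most $C(t+L)$, and the claim applies. Since $L=\cO((\log n)^{3/10})$, the depth of $T_h$ is $\cO(\log n/\log\log n)$. The circuit has polynomial size. Its wiring depends only on names and descriptions, so it is logspace uniform.

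If $G$ is infinite, some word $v$ represents an element of infinite order \cite{GH90}. For bits $b_1,\ldots,b_n$, the word $v^{2b_1-1}\cdots v^{2b_n-1}v^{n-2s}$ is trivial in $G$ if and only if $\sum_ib_i=s$. The disjunction over all odd $s\le n$ computes parity. By H{\aa}stad's theorem \cite{Has86}, polynomial size circuits for parity need depth $\Omega(\log n/\log\log n)$.
\end{proof}

Replacing every gate by a balanced binary tree gives:

\begin{corollary}
The word problem of every hyperbolic group has polynomial size circuits of bounded fan-in and depth $\cO(\log^2n/\log\log n)$.
\end{corollary}

\section{Normal forms, conjugacy and knapsack}\label{sec-more}

The parameters of Section~\ref{sec-tables} are no longer needed, and we reuse their letters.

\begin{corollary}\label{coro-nf}
In every hyperbolic group, shortlex normal forms can be computed and conjugacy can be decided in depth $\cO(\log n/\log\log n)$.
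\end{corollary}

\begin{proof}
Let $g$ be the value of the input word, and let $V_s$ be the set of prefixes of $g$ of length $s$. It has bounded size, and its elements have the form $p_ic$ with $|c|=\cO(\log n)$. By Theorem~\ref{thm-main} we can compute all sets $V_s$. We can also compute the maps $V_s\to V_{s+1}$ that send $h$ to $ha$ for the least generator $a$ with $ha\in V_{s+1}$. The orbit of $1$ under these maps spells the shortlex normal form. Composing $\log n$ maps between sets of bounded size is a table lookup. So all initial compositions can be found in depth $\cO(\log n/\log\log n)$.

Now let $u,v$ be geodesic words that are conjugate in $G$. Choose cyclic permutations $u',v'$ of them and a word $c$ with $u'c=cv'$ in $G$, such that $|c|$ is minimal. It suffices to bound $|c|$ by a constant, since we can then test all $u',v',c$ in parallel. The equation describes a geodesic hexagon. By minimality, its parts labelled $u'$ and $v'$ have distance $|c|$. Let $4\delta<s<|c|-4\delta$. The point at position $s$ on one $c$-side is $4\delta$-close to another side, which must be the other $c$-side. By minimality, the position on that side differs from $s$ by at most $4\delta$. So conjugating $u'$ with the first $s$ letters of $c$ gives an element of length at most $8\delta$. These elements are distinct for distinct $s$, since otherwise a factor of $c$ could be deleted. This bounds $|c|$.
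\end{proof}

A knapsack instance is an equation $u_1^{x_1}v_1\cdots u_k^{x_k}v_k=1$, where the $u_i,v_i$ are words of total length $n\ge k$ and the $x_i$ are distinct variables over $\mathbb N$. Myasnikov, Nikolaev and Ushakov \cite{MNU15} proved that a solvable instance over a hyperbolic group has a solution that is bounded by a fixed polynomial $p(n)$; see also \cite{Loh18}.

\begin{theorem}
For every hyperbolic group, knapsack instances of length $n$ with $k$ powers can be decided in depth $\cO(\log k+\log n/\log\log n)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{coro-nf} we compute geodesic words for all $u_i^xv_i$ with $x\le p(n)$. We form an acyclic automaton that has, for each of these words, a path from a state $i-1$ to a state $i$. An \emph{item} is a triple $(s,s',c)$ of two states and an element of length at most $K$, for a suitable $K=\cO(\log n)$. Items are derived by three rules.
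\begin{enumerate}[(i)]
\item $(s,s,1)$ is derivable.
\item From $(s,s',c)$ and $(s',s'',c')$ derive $(s,s'',cc')$.
\item From $(s,s',c)$ derive $(s_1,s_1',ycy')$, if $y$ and $y'$ label paths from $s_1$ to $s$ and from $s'$ to $s_1'$, each within a single word.
\end{enumerate}
All instances of these rules can be listed by Theorem~\ref{thm-main}. If $(0,k,1)$ is derivable, then the equation has a solution.

Conversely, a solution gives a geodesic polygon with corners $q_0,\ldots,q_k=q_0$. By tree approximation \cite[Chapter~2]{GH90}, there are points $\bar q_i$ in a metric tree with $0\le d(q_i,q_j)-d(\bar q_i,\bar q_j)\le\cO(\log n)$. The subtree they span has $\cO(k)$ vertices, so the closed path through $\bar q_0,\ldots,\bar q_k$ has $\cO(k^2)$ edges. To a vertex that this path visits at distance $e$ after $\bar q_{i-1}$ we assign the point at position $\lfloor e\rfloor$ on the $i$-th side. To the corner $\bar q_i$ we assign $q_i$.

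For points $x,y$ on two sides, applying \eqref{eq-thin} twice gives
\[
d(x,y)=\max_{a,b}\big(d(a,b)-d(a,x)-d(b,y)\big)+\cO(1),
\]
where $a$ and $b$ range over the ends of the respective sides. In a tree this holds without error. So points assigned to the same vertex are $K$-close, if $K$ is large enough. A closed edge path in a tree is empty, or a product of two shorter closed paths, or of the form $e\pi e^{-1}$ for an edge $e$ and a closed path $\pi$. These cases correspond to the rules (i)--(iii). A side that collapses to a point in the tree is handled by (iii) with $y'$ empty. Hence $(0,k,1)$ has a derivation tree of size $\cO(k^2)$.

There are polynomially many items. By Ruzzo's balancing argument \cite{Ruz80}, we can therefore compute in depth $\cO(\log(2k))$ a set of derivable items that contains all items with a derivation tree of this size.
\end{proof}

\section{Conclusion}

We have determined the parallel time of the word problem for all infinite hyperbolic groups, up to a constant factor. The following questions are not settled by our proof.
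\begin{itemize}
\item Can the word problem of every hyperbolic group be solved in logarithmic space? Theorem~\ref{thm-main} does not give this, because every level of our circuit passes on names with $\Theta(\log n)$ bits.
\item Can the depth for bounded fan-in be lowered to $(\log n)^{2-\varepsilon}$? Descriptions of windows whose length is polynomial in $\log k$, rather than in $k$, would be a first step.
\item Our circuits have a size exponent that depends on the group. Can the optimal depth be reached with nearly linear size?
\end{itemize}

\end{document}
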